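\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{conv}[thm]{Convention}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remnono}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Conc}{\mathcal{C}}
\newcommand{\LEO}{\widetilde{\mathcal{C}}_{\mathrm{LEO}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{Unrealizable local equivalence classes in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

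\begin{abstract}
In this paper we show that not every local equivalence class of even-odd triples, in the sense of Dunfield--Lipshitz--Sch\"utz, comes from the Khovanov complexes of a knot. This answers a question of Lipshitz. The obstruction is a relation of length four between the odd Bockstein and Turner's differential, valid on the mod $2$ Khovanov homology of every link. We exhibit an unrealizable class with five generators, as well as infinitely many classes that are linearly independent modulo the image of the smooth concordance group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Link homology theories are a rich source of invariants of smooth knot concordance. The best known example from Khovanov homology \cite{Kho} is Rasmussen's $s$-invariant \cite{Ras}, which can be read off from Bar-Natan's deformation of the Khovanov complex \cite{BN,Tur}. It admits refinements that use odd Khovanov homology \cite{ORS,SScS}. Such invariants are organized by \emph{local equivalence}: two complexes are identified when there are maps in both directions with the formal properties of maps induced by a concordance. The equivalence classes form an algebraically defined group, which receives a homomorphism from the smooth concordance group $\Conc$.

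\subsection{Even-odd triples}
Dunfield, Lipshitz and Sch\"utz \cite{DLS} constructed a local equivalence group that sees the even and the odd theory simultaneously. Its elements are represented by \emph{reduced local even-odd (LEO) triples} $(C,D,f)$. Here $C$ is a complex over $\Z$, modeled on the reduced odd Khovanov complex, $D$ is a complex over $\Z[h]$, modeled on the reduced Bar-Natan complex, and $f$ identifies $C/2$ with $D/(2,h)$ up to homotopy. Every knot $K$ has such a triple $\bT(K)$, and this defines a homomorphism
\[
\Phi\colon \Conc\to\LEO .
\]
The common mod $2$ homology of a triple carries two operations: the Bockstein $\beta$ of $C$, and the operation $\tau$ induced by the term linear in $h$ of the differential of $D$. For a knot, $\tau$ is Turner's differential \cite{Tur}.

\subsection{Algebraic vs.\ geometric classes}
It is easy to write down triples, and much harder to decide which of them come from knots. In his study of these groups, Lipshitz \cite[\S4]{Lip} asks, in analogy with a question of Dai--Hom--Stoffregen--Truong \cite{DHST}, whether every local equivalence class of LEO triples is realized by a knot.

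We answer this question in the negative. The smallest of our examples is
\begin{equation}\label{eq:five}
v_0\xrightarrow{\;h\;}v_1\xrightarrow{\;2\;}v_2\xrightarrow{\;h\;}v_3\xrightarrow{\;2\;}v_4 ,
\end{equation}
where the arrows labeled $2$ form the differential of $C$ and those labeled $h$ form the differential of $D$. More generally, a sequence $s\in\{+,-\}^{2m}$ prescribes the directions of $2m$ arrows labeled alternately by $h$ and $2$, and so defines a \emph{zigzag triple} $\bZ_s$; see Construction~\ref{constr:zigzag}. We write $\bA_m$ for the one with all signs positive, so that \eqref{eq:five} is $\bA_2$.

\begin{mainthm}
The homomorphism $\Phi$ is not surjective. More precisely:
\begin{enumerate}
\item For every knot $K$, the operations of $\bT(K)$ satisfy $\beta\tau\beta\tau=\tau\beta\tau\beta$.
\item If $s$ contains four consecutive equal signs, then $\bZ_s$ is not locally equivalent to the triple of any knot. The $4^m$ zigzag triples with $2m$ arrows represent distinct classes, and the proportion of these that are realized by knots is at most $(7/8)^{\lfloor m/2\rfloor}$.
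\item The classes of $\bA_2,\bA_4,\bA_8,\dots$ are linearly independent in the cokernel of $\Phi$. In particular, this cokernel has infinite rank.
\end{enumerate}
\end{mainthm}

\begin{remnono}[On knot Floer homology]
A complex over $\F[U,V]/(UV)$ that comes from a knot lifts to $\F[U,V]$, and this restricts its local equivalence class; see \cite{DHST} and the work of Popovi\'c \cite{Pop}. Our obstruction follows the same principle. The role of the lift is played by Szab\'o's perturbation of the Khovanov differential \cite{Sza}, which is not part of the data of a triple.
\end{remnono}

\begin{remnono}[On homological operations]
Shumakovitch \cite{Shu} related Turner's differential to the even Bockstein, and Putyra--Shumakovitch \cite{PS} studied the operations generated by the even and odd Bocksteins. Szab\'o's construction is known to be connected with each of our two operations. The edge maps of Turner's differential are the homotopies he uses to change decorations, and Sarkar--Seed--Szab\'o \cite{SSS} combined his perturbation with Bar-Natan's. Beier \cite{Bei} gave an integral lift of Szab\'o's spectral sequence that starts in odd Khovanov homology.
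\end{remnono}

\begin{remnono}[On scope]
The complex $D$ of every zigzag triple is locally trivial, so the obstruction lies in the interaction of the even and odd theories. It gives no information on the realization of complexes over $\Z[h]$ alone, and we do not determine the image of $\Phi$. For unreduced triples, see Remark~\ref{rem:unreduced}.
\end{remnono}

\subsection{Approach}
The argument revolves around the commutator
\[
\kappa:=\beta\tau+\tau\beta,\qquad \kappa^2=\beta\tau\beta\tau+\tau\beta\tau\beta .
\]
Besides standard facts on the Khovanov complexes and on $\LEO$, it has two external inputs:
\begin{enumerate}
\item Szab\'o's theorem that his map $d+d_2+d_3+\cdots$ squares to zero, stated as Theorem~\ref{thm:szabo}.
\item Ringel's results on string modules, stated as Theorem~\ref{thm:ringel}. These are used only for part (2).
\end{enumerate}
After preliminaries in Section~\ref{sec:triples}, we proceed in two stages.

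\subsection{From faces of the cube to a relation}
In \S\ref{sec:lift} we lift Turner's differential, edge by edge, to an endomorphism $T$ of the integral odd Khovanov complex. It anticommutes with the odd differential only modulo $2$, and half of the error represents $\kappa$. We compute this error on every square of the cube of resolutions. In \S\ref{sec:rules} we identify the result with Szab\'o's $d_2$, whose square is null-homotopic.

\subsection{Via retracts to unrealizable classes}
A relation that holds on one representative of a local equivalence class can fail on another. In Section~\ref{sec:classes} we show that the homology of a zigzag triple is a retract of that of any triple in its class, so that it inherits all relations. Linear independence follows because each $\kappa^{2^k}$ acts as a derivation on tensor products.

\section{Operations on even-odd triples}\label{sec:triples}

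\subsection{Triples and local maps}
All complexes are bigraded by homological and quantum degree. Differentials have bidegree $(1,0)$, and $h$ has bidegree $(0,-2)$.

\begin{definition}[\cite{DLS}]
A \emph{reduced LEO triple}, or just \emph{triple}, $\bT=(C,D,f)$ consists of:
\begin{itemize}
\item A finitely generated free complex $C$ over $\Z$.
\item A finitely generated free complex $D$ over $\Z[h]$, such that $h^{-1}D$ is homotopy equivalent to $\Z[h^{\pm1}]$, placed in homological degree $0$ and even quantum degrees.
\item A bigraded homotopy equivalence $f\colon C/2\to D/(2,h)$.
\end{itemize}
A \emph{local map} $(C,D,f)\to(C',D',f')$ is a pair of bigraded chain maps $\phi\colon C\to C'$ and $\psi\colon D\to D'$ such that $\psi$ becomes a homotopy equivalence after inverting $h$, and $f'\phi$ is homotopic to $\psi f$ after reduction. Two triples are \emph{locally equivalent} if there are local maps in both directions.
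\end{definition}

By \cite{DLS}, the local equivalence classes form an abelian group $\LEO$ under tensor product, with inverses given by duals. The reduced odd complex and the reduced Bar-Natan complex of a knot $K$, with the tautological identification of their reductions, form a triple $\bT(K)$, and $K\mapsto[\bT(K)]$ defines the homomorphism $\Phi$.

\subsection{The commutator}

\begin{construction}\label{constr:ops}
For a triple $\bT$ we use $f$ to identify the homologies of $C/2$ and $D/(2,h)$, and denote the result by $H(\bT)$. We define
\[
\beta[z]:=[\tfrac12\,\partial_C\tilde z],\qquad \tau[z]:=[h^{-1}\partial_D\hat z],
\]
where $\tilde z\in C$ and $\hat z\in D/2$ are lifts of a representing cycle. These operations have bidegrees $(1,0)$ and $(1,2)$. As Bockstein homomorphisms, they square to zero and are natural for chain maps. Hence $H(\bT)$ is a finite-dimensional module over
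\[
\mathcal{A}:=\F\langle\beta,\tau\rangle/(\beta^2,\tau^2),
\]
and local maps induce $\mathcal{A}$-linear maps. We set $\kappa:=\beta\tau+\tau\beta\in\mathcal{A}$.
\end{construction}

\begin{lemma}\label{lem:subgroup}
For $k\geq 1$, the classes that have a representative $\bT$ with $\kappa^{2^k}=0$ on $H(\bT)$ form a subgroup $\mathcal{N}_k\subset\LEO$.
\end{lemma}
\begin{proof}
Under the K\"unneth isomorphism $H(\bT\otimes\bT')\cong H(\bT)\otimes H(\bT')$, both $\beta$ and $\tau$ satisfy the Leibniz rule. In characteristic $2$ this property passes to commutators and to squares. Therefore
\begin{equation}\label{eq:leibniz}
\kappa^{2^k}(v\otimes v')=\kappa^{2^k}v\otimes v'+v\otimes\kappa^{2^k}v'.
\end{equation}
On the homology of the dual triple, $\beta$ and $\tau$ act by their transposes, and hence so does $\kappa$.
\end{proof}

\begin{lemma}\label{lem:nonnil}
The endomorphism of $H(\bT)$ induced by a local map $\bT\to\bT$ is not nilpotent.
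\end{lemma}
\begin{proof}
By Gaussian elimination, $D/2$ is homotopy equivalent to a finitely generated free $\F[h]$-complex $M$ whose differential is divisible by $h$. Then $M/h=H(\bT)$, and the local map gives a bigraded chain map $\psi\colon M\to M$. Suppose that $\psi$ is nilpotent on $M/h$. Then for every $j$ some power of $\psi$ has image in $h^jM$. For large $j$, the module $h^jM$ vanishes in the bidegrees of the generators of $M$, so $\psi$ is nilpotent. This is impossible, since $\psi$ induces an automorphism of the homology $\F[h^{\pm1}]$ of $h^{-1}M$.
\end{proof}

\section{A relation in Khovanov homology}\label{sec:relation}

In this section we prove part (1) of the Main Theorem. We work with unreduced complexes of links and pass to the reduced theory at the end.

\subsection{The cube of resolutions}
We fix a link diagram on $S^2$. At each crossing, the $1$-resolution arises from the $0$-resolution by surgery along an arc. A \emph{decoration} is a choice of orientation for these arcs. A quarter turn, in a direction fixed once and for all, takes each arc to an oriented \emph{dual arc} in the $1$-resolution. A checkerboard coloring of the diagram makes each arc black or white. Two arcs attached to a common circle lie on the same side of it if and only if they have the same color.

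\begin{construction}[Odd complex, \cite{ORS}]\label{constr:odd}
To a resolution we assign the exterior algebra over $\Z$ generated by its circles. We write products by juxtaposition and $|\mu|$ for the degree of a monomial $\mu$. For an edge $e$ of the cube, let $\mu$ range over the monomials in the circles not involved in $e$.
\begin{itemize}
\item If $e$ merges $a$ and $b$ into $c$, then $\partial_e(\mu)=\mu$, $\partial_e(a\mu)=\partial_e(b\mu)=c\mu$ and $\partial_e(ab\mu)=0$.
\item If $e$ splits $c$ into $a$ and $b$, with the dual arc pointing from $a$ to $b$, then $\partial_e(\mu)=(a-b)\mu$ and $\partial_e(c\mu)=ab\mu$.
\end{itemize}
The odd differential is $\partial=\sum_e\varepsilon(e)\partial_e$, for signs $\varepsilon(e)$ as in Convention~\ref{conv:signs}.
\end{construction}

By a \emph{face} we mean a square of the cube. It is given by a collection of \emph{starting circles} with two arcs, numbered $1$ and $2$, and surgery along both arcs produces its \emph{ending circles}. Circles that meet neither arc are \emph{passive} and will be left out of the descriptions. We write $\partial_i$ for either of the two edge maps of a face that belong to arc $i$.

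\begin{definition}\label{def:faces}
Every face is of one of the following four types.
\begin{itemize}
\item \emph{Disconnected:} no starting circle meets both arcs.
\item \emph{Tree:} the face is connected, and each arc is of the same kind, merge (M) or split (S), in both orders of surgery. Exactly one starting circle meets both arcs and exactly one ending circle meets both dual arcs. These are \emph{central}, and the others are \emph{leaves}. We put $\sigma_i=1$ if arc $i$ (for a merge) or its dual (for a split) points from the leaf to the central circle, and $\sigma_i=-1$ otherwise. There are six \emph{shapes}: the kinds are MM, MS or SS, and the colors are equal or different.
\item \emph{Parallel:} both arcs join the same two starting circles $x_1,x_2$, and there are two ending circles $y_1,y_2$. The face is \emph{coherent} if both arcs start on the same circle.
\item \emph{Ladybug:} there is one starting circle $x$ and one ending circle $y$. The two arcs have different colors. After surgery along arc $1$, its dual and arc $2$ join the same two circles. The \emph{chirality} $\sigma$ is $1$ if they start on the same circle, and $-1$ otherwise.
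\end{itemize}
\end{definition}

A half turn of the sphere exchanges the arcs of a ladybug, either preserving both orientations or reversing both. Hence $\sigma$ does not depend on the numbering of the arcs. It changes sign under a reflection of the sphere.

\begin{conv}\label{conv:signs}
For a face, let $\lambda$ be minus the product of $\varepsilon$ over its four edges. The signs are required to satisfy $\partial_2\partial_1=\lambda\,\partial_1\partial_2$. This determines $\lambda$ except on ladybugs, where both composites vanish. There one requires either $\lambda=\sigma$ on all ladybugs or $\lambda=-\sigma$ on all ladybugs. Signs of both types exist \cite{ORS}, and we fix either type.
\end{conv}

The reduction $d$ of $\partial$ modulo $2$ is the Khovanov differential over $\F$. On the same monomial basis, the Bar-Natan differential over $\F[h]$ is $d+ht$ with $t=\sum_e t_e$. In the notation of Construction~\ref{constr:odd}, a merge has $t_e(ab\mu)=c\mu$, a split has $t_e(\mu)=\mu$, and all other monomials are sent to zero. The formulas of Construction~\ref{constr:ops} define $\beta$, $\tau$ and $\kappa$ on $\Kh(L;\F)$, with $\tau$ induced by $t$.

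\subsection{An integral lift of Turner's differential}\label{sec:lift}

\begin{construction}\label{constr:lift}
Fix $\rho\in\{\pm1\}$. For a merge of $a$ and $b$ into $c$ along an arc pointing from $a$ to $b$, and for a split, respectively, we set
\[
T_e(ab\mu):=(-1)^{|\mu|}c\mu,\qquad\qquad T_e(\mu):=\rho\,(-1)^{|\mu|}\mu,
\]
and let $T_e$ vanish on the remaining monomials. Then $T:=\sum_e\varepsilon(e)T_e$ is a lift of $t$. Since $dt+td=0$, there is an integral map $\widetilde{K}$ with
\[
\partial T+T\partial=2\widetilde{K}.
\]
We write $K$ for its reduction modulo $2$.
\end{construction}

\begin{lemma}\label{lem:Kkappa}
$K$ is a chain map, and it induces $\kappa$ on $\Kh(L;\F)$.
\end{lemma}
\begin{proof}
We have $2\partial\widetilde{K}=\partial T\partial=2\widetilde{K}\partial$. If $z$ lifts a mod $2$ cycle and $\partial z=2y$, then $\partial Tz=2(\widetilde{K}z-Ty)$. Thus $\beta\tau[z]=[Kz]+\tau[y]=[Kz]+\tau\beta[z]$.
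\end{proof}

For a tree face, let $E$ be the map that sends the product of the starting leaves to the central ending circle, and all other monomials to zero. For the kind SS, this product is $1$. Maps of faces over $\F$ are always extended by the identity on passive circles.

\begin{prop}\label{prop:table}
The map $K$ is the sum of the following maps of faces:
\begin{enumerate}
\item On a disconnected face, zero.
\item On a tree face of kind MM or SS, the map $E$ if $\sigma_1\sigma_2=1$, and zero otherwise.
\item On a tree face of kind MS, the map $E$ if $\sigma_1\sigma_2=-\rho$, and zero otherwise.
\item On a parallel face, $1\mapsto1$ if it is coherent and $x_1x_2\mapsto y_1y_2$ if it is not. All other monomials are sent to zero.
\item On a ladybug, the map $1\mapsto1$, $x\mapsto y$ if $\lambda=-1$, and zero otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
The component of $2\widetilde{K}$ on a face is $\pm(B-\lambda B')$, where
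\[
B:=\partial_2T_1+T_2\partial_1,\qquad B':=\partial_1T_2+T_1\partial_2 .
\]
For a monomial $\mu$ in the passive circles we have $B(\omega\mu)=(-1)^{|\mu|}B(\omega)\mu$, and likewise for $B'$. So we may discard these circles. Below, $B$ and $B'$ vanish on all monomials that are not listed.

\smallskip\noindent\textbf{Disconnected faces:}
Let $p_i$ be $0$ for a merge and $1$ for a split, and let $P\omega=(-1)^{|\omega|}\omega$. With the Koszul sign rule, $\partial_i$ and $T_iP$ act only on the tensor factor generated by the circles at arc $i$, with parities $p_i$ and $p_i+1$. Hence $\lambda=(-1)^{p_1p_2}$ and
\[
\partial_2T_1=\partial_2(T_1P)P=(-1)^{p_2(p_1+1)}(T_1P)\partial_2P=\lambda\,T_1\partial_2 .
\]
Symmetrically $T_2\partial_1=\lambda\,\partial_1T_2$, and so $B=\lambda B'$.

\smallskip\noindent\textbf{Kind MM:}
Let arcs $1$ and $2$ join the leaves $a$ and $b$ to the central circle $x$, and let $y$ be the ending circle. Then $\lambda=1$ and
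\begin{align*}
B(ax)&=\sigma_1y, & B(bx)&=\sigma_2y, & B(ab)&=-\sigma_2y,\\
B'(ax)&=\sigma_1y, & B'(bx)&=\sigma_2y, & B'(ab)&=\sigma_1y.
\end{align*}
So $B-B'$ is the map $ab\mapsto-(\sigma_1+\sigma_2)y$.

\smallskip\noindent\textbf{Kind SS:}
Let arcs $1$ and $2$ split off the leaves $a$ and $b$, and let $y$ be the central ending circle. Then $\lambda=-1$ and
\[
B(1)=\rho\sigma_2(b-y)-\rho\sigma_1a,\qquad B'(1)=\rho\sigma_1(a-y)-\rho\sigma_2b .
\]
So $B+B'$ is the map $1\mapsto-\rho(\sigma_1+\sigma_2)y$.

\smallskip\noindent\textbf{Kind MS:}
Let arc $1$ join the leaf $a$ to the central circle $x$, let arc $2$ split off the leaf $b$, and let $y$ be the central ending circle. Then $\lambda=1$ and
\[
B(1)=B'(1)=\rho,\qquad B(ax)=B'(ax)=\sigma_1\sigma_2\,by,\qquad B'(a)=-\rho y+\sigma_1\sigma_2y .
\]
So $B-B'$ is the map $a\mapsto(\rho-\sigma_1\sigma_2)y$.

\smallskip\noindent\textbf{Parallel faces:}
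Put $\sigma_i=1$ if arc $i$ points from $x_1$ to $x_2$, put $\sigma_i^*=1$ if its dual points from $y_1$ to $y_2$, and let these signs be $-1$ otherwise. The arcs cut the annulus between $x_1$ and $x_2$ into two discs, which correspond to $y_1$ and $y_2$. In a coherent face, the disc on the left of one arc is on the right of the other. It follows that $\sigma_1^*\sigma_2^*=-\sigma_1\sigma_2$. We have $\lambda=\sigma_1^*\sigma_2^*$ and
\[
B(1)=B'(1)=\rho,\qquad B(x_1x_2)=\sigma_1\sigma_2^*\,y_1y_2,\qquad B'(x_1x_2)=\sigma_2\sigma_1^*\,y_1y_2 .
\]
So $B-\lambda B'$ sends $1\mapsto\rho(1+\sigma_1\sigma_2)$ and $x_1x_2\mapsto\sigma_2^*(\sigma_1-\sigma_2)y_1y_2$.

\smallskip\noindent\textbf{Ladybugs:}
Here $B(1)=B'(1)=\rho$ and $B(x)=B'(x)=\sigma y$, so $B-\lambda B'=(1-\lambda)B$.

\smallskip
In each case, dividing by $2$ and reducing modulo $2$ gives the stated map.
\end{proof}

\subsection{Face rules}\label{sec:rules}
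The list in Proposition~\ref{prop:table} has the form of Szab\'o's definition of $d_2$. We make the comparison in a way that is independent of orientation conventions.

\begin{definition}
A \emph{face rule} $r$ assigns a sign to each of the six shapes of tree faces, and one further sign $r_{\mathrm{lb}}$ to ladybugs. For a decorated diagram, $K_r$ is the sum of the following maps:
\begin{itemize}
\item The map $E$ on each tree face for which $\sigma_1\sigma_2$ is the sign assigned to its shape.
\item The maps of Proposition~\ref{prop:table}(4) on parallel faces.
\item The map $1\mapsto1$, $x\mapsto y$ on each ladybug of chirality $r_{\mathrm{lb}}$.
\end{itemize}
We call $r$ \emph{closed} if $K_r$ commutes with $d$ for all decorated diagrams. The \emph{parity} of $r$ is the product of $r_{\mathrm{lb}}$ with the sign of the shape MM with different colors.
\end{definition}

\begin{thm}[Szab\'o \cite{Sza}]\label{thm:szabo}
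There is a face rule $r$ with the following property. For every decorated diagram there are maps $d_k$ of homological degree $k\geq2$ on the Khovanov complex over $\F$, with $d_2=K_r$, such that $(d+d_2+d_3+\cdots)^2=0$.
\end{thm}

In homological degrees $3$ and $4$, this equation says that $r$ is closed and that
\begin{equation}\label{eq:square}
K_r^2=d\,d_3+d_3\,d .
\end{equation}
Applying the theorem with the opposite orientation of $S^2$ yields a second rule with these two properties. A reflection changes the chirality of ladybugs and preserves the signs $\sigma_i$ of faces of kind MM. Hence the two rules have opposite parities.

\begin{lemma}\label{lem:rigid}
Two closed face rules of equal parity are related by a sequence of the following moves:
\begin{enumerate}
\item[(i)] Change the signs of the two shapes of kind MS.
\item[(ii)] Change $r_{\mathrm{lb}}$ and the signs of the three shapes with different colors.
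\end{enumerate}
\end{lemma}
\begin{proof}
Let $r,r'$ be the two rules and $\Delta:=K_r+K_{r'}$. On a tree face we have $\Delta=\delta E$, where $\delta\in\F$ records whether $r$ and $r'$ differ on its shape. We claim that
\begin{equation}\label{eq:cocycle}
\delta_{12}+\delta_{13}+\delta_{23}=0
\end{equation}
for any three arcs of prescribed kinds and colors, where $\delta_{ij}$ belongs to the shape determined by arcs $i$ and $j$. To see this, we evaluate one matrix coefficient of $d\Delta+\Delta d=0$ on a $3$-dimensional cube.
\begin{enumerate}
\item[(a)] \emph{Three merges.} Arcs $1,2,3$ join starting circles $a,b,c,e$ in a chain, in this order, and $y$ is the ending circle. Take the coefficient of $y$ in the image of $ae$.
\item[(b)] \emph{Two merges, one split.} Arcs $1,2$ join starting circles $a,b,c$ in a chain, and arc $3$ splits a circle $z$ off $c$, away from arc $2$. The ending circles are $y$ and $z$. Take the coefficient of $y$ in the image of $a$.
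\item[(c)] \emph{Two splits, one merge.} The duals of arcs $1,2$ join ending circles $a,b,c$ in a chain, and arc $3$ merges a starting circle $z$ into the part that becomes $c$. Take the coefficient of $bc$ in the image of $z$.
\item[(d)] \emph{Three splits.} The duals of arcs $1,2,3$ join ending circles $a,b,c,e$ in a chain. Take the coefficient of $bc$ in the image of $1$.
\end{enumerate}
Consecutive arcs can be attached on either side of their common circle, so all colorings occur. All faces of these cubes are trees or disconnected. In (a) and (b), the map $\Delta$ kills the given monomial, and the three terms of $\Delta d$ contribute $\delta_{23}$, $\delta_{13}$ and $\delta_{12}$. In (c) and (d), the composite $\Delta d$ produces only the monomials $ac$ and, in (d), $be$, while the three terms of $d\Delta$ contribute $\delta_{12}$, $\delta_{13}$ and $\delta_{23}$. This proves \eqref{eq:cocycle}.

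For three arcs of the same kind and color, \eqref{eq:cocycle} shows that $\delta=0$ for MM and SS with equal colors. Let $u$ be the value for MS with equal colors, and $w$ the value for MM with different colors. A black merge, a white merge and a black split give the value $u+w$ for MS with different colors. A black merge, a black split and a white split then give the value $w$ for SS with different colors. So after applying (i) if $u=1$ and (ii) if $w=1$, the rules agree on all tree faces. Both moves preserve parity, so the rules then also agree on ladybugs.
\end{proof}

\subsection{The relation}

\begin{thm}\label{thm:relation}
For every link $L$ we have $\kappa^2=0$ on $\Kh(L;\F)$. The same holds on the homology of the triple of every knot.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:table} and Convention~\ref{conv:signs}, the map $K$ equals $K_{r_0}$ for a face rule $r_0$. By Lemma~\ref{lem:Kkappa}, this rule is closed and $K_{r_0}$ induces $\kappa$. We check that both moves of Lemma~\ref{lem:rigid} can be realized by changing the lift $T$, which does not affect the induced map.

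Move (i) is realized by changing $\rho$. For move (ii), we reverse all white arcs and change the sign $\varepsilon(e)$ on every split along a white arc. This leaves $\partial$ unchanged. It changes $\sigma_1\sigma_2$ exactly on the tree faces with different colors. It preserves coherence, since the arcs of a parallel face have the same color. A ladybug contains exactly one split along a white arc, so its sign $\lambda$ changes, as does its chirality. Thus Proposition~\ref{prop:table} applies to the new data. In terms of the original decoration, the resulting map is given by the rule obtained by move (ii).

By Lemma~\ref{lem:rigid}, the map $K_r$ therefore induces $\kappa$ for every closed rule $r$ with the parity of $r_0$. One of the two rules satisfying \eqref{eq:square} has this parity. Hence $\kappa^2=0$ on $\Kh(L;\F)$.

Now choose a basepoint, and let $p$ denote the circle through it in each resolution. In both the odd complex and the Bar-Natan complex, the multiples of $p$ form a subcomplex. Depending on conventions, the reduced complex is this subcomplex or the quotient by it, up to a grading shift. The inclusion and the projection induce $\mathcal{A}$-linear maps on mod $2$ homology. Over $\F$, the subcomplex is a direct summand of the Khovanov complex: Shumakovitch's chain map $\nu=\sum_a\partial/\partial a$ \cite{Shu} satisfies $\nu p+p\nu=1$, so $p\nu$ is a retraction onto it. Hence reduced homology is an $\mathcal{A}$-submodule, respectively a quotient module, of $\Kh(L;\F)$, and $\kappa^2$ vanishes on it.
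\end{proof}

This proves part (1) of the Main Theorem and shows that the image of $\Phi$ lies in $\mathcal{N}_1$.

\begin{remark}
The elements $1+\beta$ and $1+\tau$ of $\mathcal{A}$ are involutions, and their product $g$ satisfies $g+g^{-1}=\kappa$. So $\kappa^2=0$ is equivalent to $g^4=1$. Theorem~\ref{thm:relation} thus says that these involutions define an action of the dihedral group of order $8$ on $\Kh(L;\F)$.
\end{remark}

\section{Unrealizable classes}\label{sec:classes}

\subsection{Zigzag triples}

\begin{construction}\label{constr:zigzag}
Let $s\in\{+,-\}^{2m}$. We take generators $v_0,\dots,v_{2m}$, and for $1\leq j\leq 2m$ an arrow $v_{j-1}\to v_j$ if $s_j=+$ and $v_j\to v_{j-1}$ if $s_j=-$. We place $v_{2m}$ in bidegree $(0,0)$. The other bidegrees are fixed by requiring that arrows with $j$ odd raise the bidegree by $(1,2)$, and arrows with $j$ even raise it by $(1,0)$. The triple $\bZ_s=(C,D,f)$ is defined as follows:
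\begin{itemize}
\item $C$ is free over $\Z$ on the $v_j$, with $\partial v=2v'$ for each even arrow $v\to v'$.
\item $D$ is free over $\Z[h]$ on the $v_j$, with $\partial v=hv'$ for each odd arrow $v\to v'$.
\item The differentials vanish on all other generators, and $f$ is the identity on the $v_j$.
\end{itemize}
Each generator meets at most one arrow of each parity, so $C$ and $D$ are complexes. Their reductions have zero differential. Only $v_{2m}$ meets no odd arrow, so $h^{-1}D\simeq\Z[h^{\pm1}]\,v_{2m}$. Hence $\bZ_s$ is a triple.
\end{construction}

The module $H(\bZ_s)$ has basis $v_0,\dots,v_{2m}$, with $\tau$ acting along the odd arrows and $\beta$ along the even ones. An $\mathcal{A}$-module given in this way by a line of arrows, labeled alternately by the two generators, is called a \emph{string module}.

\begin{thm}[Ringel \cite{Rin}]\label{thm:ringel}
String modules over $\mathcal{A}$ are indecomposable. Two of them are isomorphic if and only if their lines of labeled arrows agree, possibly after reading one of them backwards.
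\end{thm}

\begin{lemma}\label{lem:retract}
If $\bT$ is locally equivalent to $\bZ_s$, then $H(\bZ_s)$ is isomorphic to a direct summand of the $\mathcal{A}$-module $H(\bT)$.
\end{lemma}
\begin{proof}
The composite of local maps $\bZ_s\to\bT\to\bZ_s$ induces an endomorphism of $H(\bZ_s)$, which is not nilpotent by Lemma~\ref{lem:nonnil}. Since $H(\bZ_s)$ is finite-dimensional and indecomposable, Fitting's lemma shows that this endomorphism is invertible.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Suppose that the four arrows between $v_i$ and $v_{i+4}$ point towards $v_{i+4}$. Then one of $\beta\tau\beta\tau\,v_i$ and $\tau\beta\tau\beta\,v_i$ is $v_{i+4}$, and the other is $0$ or $v_{i-4}$. So $\kappa^2\neq0$ on $H(\bZ_s)$. The case of the opposite direction is symmetric. By Lemma~\ref{lem:retract}, we have $\kappa^2\neq0$ on the homology of every triple locally equivalent to $\bZ_s$. By Theorem~\ref{thm:relation}, none of these is the triple of a knot.

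If $\bZ_s$ and $\bZ_{s'}$ are locally equivalent, then $H(\bZ_s)\cong H(\bZ_{s'})$ by Lemma~\ref{lem:retract}. Both lines of arrows begin with the label $\tau$ and end with the label $\beta$, so Theorem~\ref{thm:ringel} gives $s=s'$.

Finally, $s$ contains $\lfloor m/2\rfloor$ disjoint blocks of four consecutive signs. If $[\bZ_s]$ is realized, then each block is one of the $14$ non-constant sequences among the $16$ possible ones. This gives the stated bound.
\end{proof}

\begin{example}
In the triple $\bA_2$ of \eqref{eq:five}, the generators $v_0,\dots,v_4$ have bidegrees
\[
(-4,-4),\quad(-3,-2),\quad(-2,-2),\quad(-1,0),\quad(0,0),
\]
and $\kappa^2v_0=v_4$. Its class is not realized by a knot.
\end{example}

\subsection{Linear independence}
On $H(\bA_m)$ we have $\kappa v_j=v_{j+2}$, with the convention that $v_j=0$ for $j>2m$. In particular,
\begin{equation}\label{eq:Am}
\kappa^mv_0=v_{2m}\qquad\text{and}\qquad\kappa^{m+1}=0 .
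\end{equation}

\begin{prop}\label{prop:order}
Let $k\geq1$ and $m=2^k$. Then $n[\bA_m]\notin\mathcal{N}_k$ for every integer $n\neq0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:subgroup} we may assume $n>0$. Let $w:=v_{2m}^{\otimes n}$. This is the only generator of $\bA_m^{\otimes n}$ in homological degree $0$, and it generates the homology of $h^{-1}D^{\otimes n}$. The $\Z[h]$-linear component of a local map from $\bA_m^{\otimes n}$ to itself therefore sends $w$ to $\pm w$. So every such local map fixes the non-zero class $w\in H(\bA_m^{\otimes n})$.

On the other hand, \eqref{eq:leibniz} and \eqref{eq:Am} give
\[
w=\kappa^m\bigl(v_0\otimes v_{2m}^{\otimes(n-1)}\bigr).
\]
Thus $w$ is killed by every $\mathcal{A}$-linear map to a module on which $\kappa^m=0$. It follows that no local map from $\bA_m^{\otimes n}$ to itself factors through a triple with $\kappa^m=0$.
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
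Suppose that $\sum_{j=1}^kn_j[\bA_{2^j}]$ lies in the image of $\Phi$, with $n_k\neq0$. By Theorem~\ref{thm:relation}, this sum belongs to $\mathcal{N}_1\subset\mathcal{N}_k$. By \eqref{eq:Am}, we also have $[\bA_{2^j}]\in\mathcal{N}_k$ for $j<k$. Since $\mathcal{N}_k$ is a subgroup, it contains $n_k[\bA_{2^k}]$. This contradicts Proposition~\ref{prop:order}.
\end{proof}

\begin{remark}[Unreduced triples]\label{rem:unreduced}
In \cite{DLS} there is also a group $\mathcal{C}_{\mathrm{LEO}}$ of unreduced triples, whose complexes are defined over $\Z[X]/(X^2)$ and $\Z[X,h]/(X^2-hX)$. Reduction defines a homomorphism $\mathcal{C}_{\mathrm{LEO}}\to\LEO$ that is compatible with the maps from $\Conc$. It is surjective, because extension of scalars provides a preimage for every reduced triple. Hence the cokernel of $\Conc\to\mathcal{C}_{\mathrm{LEO}}$ has infinite rank as well.
\end{remark}

\end{document}
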